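\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tg}{\tilde g}
\newcommand{\tL}{\tilde\Lambda}

\title{\bf On algebraically special solutions\\ of three dimensional bigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For three dimensional bigravity with an arbitrary potential we find all nondegenerate
local solutions in which the eigenvalues of $g^{-1}f$ are positive constants and two of them
coincide. Besides the known AdS waves, they include waves of type III on (A)dS and flat
space, which lie outside the Kerr--Schild class, and waves of type II on warped backgrounds.
The type III waves develop logarithms at two further values of the graviton mass. They also
give exact time dependent black holes which settle down to BTZ. We show as well that the
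original $f$-$g$ model has warped AdS vacua.
\end{abstract}

\section{Introduction}

Einstein gravity in three dimensions has black holes \cite{BTZ} but no gravitational waves.
Waves appear once the graviton is given a mass, as in topologically massive gravity (TMG)
\cite{DJT} or new massive gravity (NMG) \cite{BHT}. In those theories whole algebraic classes of
exact solutions are known. Chow, Pope and Sezgin determined the type D solutions of TMG
and its Kundt solutions, that is, those with a non-expanding null geodesic congruence
\cite{CPS1,CPS2}. Among the latter they found type III deformations of AdS and type II deformations of
warped AdS. A Goldberg--Sachs theorem for TMG was proved in \cite{NT}. Kundt solutions of NMG
and of minimal massive gravity were studied in \cite{Chakhad,AA,DS}.

A mass can also be generated by coupling two metrics. Ba\~nados and Theisen \cite{BT} studied
the three dimensional version of the $f$-$g$ theory of \cite{ISS}. Afshar, Alishahiha and Naseh
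\cite{AAN} found its AdS waves, including a logarithmic wave at a critical coupling, and asked
whether the model has a warped AdS vacuum. The ghost-free potential \cite{HR} leads in
three dimensions to zwei-dreibein gravity (ZDG) \cite{ZDG}. Its AdS waves were found in
\cite{BGMR}, and its Lifshitz and warped solutions in \cite{Goya}. AdS waves are now also known in
four dimensions \cite{ABHMV} and for any number of metrics \cite{ABRQ,Flinckman}.

All these waves come from a Kerr--Schild ansatz: up to constant factors, the metrics differ by
a multiple of the square of a null one-form, and the field equations are linear. In four
dimensions and on a flat background, this ansatz forces a vacuum solution to be Kundt and
of type N \cite{FR}. We do not know of a counterpart of \cite{CPS1,CPS2,NT} for a theory with two metrics.

We consider the action
\begin{equation}\label{action}
I=\frac{1}{16\pi G}\int d^3x\left[\sqrt{-g}\,R^g+\sigma\sqrt{-f}\,R^f-2\sqrt{-g}\,V\right],
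\qquad X=g^{-1}f .
\end{equation}
Here $\sigma\neq0$, and $V$ is any smooth function of $I_1=\tr X$, $I_2=\tr X^2$ and $I_3=\det X$.
It includes the two cosmological terms. Since $\delta X=g^{-1}\delta f-g^{-1}\delta g\,X$,
the equations of motion are
\begin{equation}\label{eom}
G^g=T(X)-V,\qquad \sigma\sqrt{\det X}\;G^f=-T(X),\qquad T(X)=t_0+t_1X+t_2X^2,
\end{equation}
with $t_0=2I_3\,\partial V/\partial I_3$, $t_1=2\,\partial V/\partial I_1$ and
$t_2=4\,\partial V/\partial I_2$. Each Einstein tensor has one index raised with its own metric.
We call a solution \emph{nondegenerate} if the eigenvalues $\gamma_1,\gamma_2,\gamma_3$ of $X$ obey
\begin{equation}\label{nondeg}
t_1+t_2(\gamma_i+\gamma_j)\neq0\qquad\text{for all }i\neq j .
\end{equation}
This says that the Einstein tensors have the same Jordan type as $X$.

The model of \cite{AAN} has
\begin{equation}\label{ISSpot}
\begin{gathered}
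2V=\Lambda_0^g+\sigma\Lambda_0^f\sqrt{\det X}+\hat\nu\,U,\\
\hat\nu=\frac{\nu}{\ell^2}(\det X)^n,\qquad U=\tr(X-1)^2-[\tr(X-1)]^2,\\
T(X)=\tfrac12\sigma\Lambda_0^f\sqrt{\det X}+\hat\nu\left[nU+2X(X+2-\tr X)\right].
\end{gathered}
\end{equation}
The left side of \eqref{nondeg} is then $2\hat\nu(2-\gamma_k)$, where $\gamma_k$ is the third
eigenvalue. So for $\nu\neq0$ only the eigenvalue 2 is excluded. The ghost-free potential is
$V=\sum_{i=0}^3\beta_ie_i(\sqrt X)$, with $e_i$ the elementary symmetric polynomials and $\sqrt X$ the
principal root. For it the left side of \eqref{nondeg} is
$(\beta_1+\beta_2\sqrt{\gamma_k})/(\sqrt{\gamma_i}+\sqrt{\gamma_j})$. Nondegeneracy then means that
$\beta_1+\beta_2\sqrt X$ is invertible, which is the assumption already made in ZDG to remove
the ghost \cite{BGMR}.

We study solutions in which $X$ has constant eigenvalues $\gamma,\gamma,\gamma\lambda^2$, with
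$\gamma,\lambda>0$. Put $\tg=f/\gamma$ and mark its geometric quantities with a tilde. Then
\begin{equation}
g^{-1}\tg=1+(\lambda^2-1)\Pi+N ,
\end{equation}
where $N$ is nilpotent and $\Pi$ projects on the simple eigenvector ($\Pi=0$ if $\lambda=1$).
The $t_i$ are constant, and \eqref{eom} becomes
\begin{equation}\label{eom2}
G=-\Lambda+b\,\Pi+pN+qN^2,\qquad \tilde G=-\tL-\frac1s\left(b\,\Pi+pN+qN^2\right).
\end{equation}
The couplings enter only through the constants
\begin{equation}\label{const}
\begin{gathered}
s=\sigma\lambda\sqrt\gamma,\qquad \Lambda=V-T(\gamma),\qquad \tL=T(\gamma)/s,\\
b=T(\gamma\lambda^2)-T(\gamma),\qquad p=\gamma(t_1+2t_2\gamma),\qquad q=t_2\gamma^2 ,
\end{gathered}
\end{equation}
where $T$ is the polynomial in \eqref{eom} with its coefficients evaluated on the solution.
Nondegeneracy means $p\neq0$, and also $b\neq0$ if $\lambda\neq1$. For $\lambda=1$ the solution is of
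type O, N or III according as $N$ has rank 0, 1 or 2. For $\lambda\neq1$ it is of type D or II
according as $N$ has rank 0 or 1.

Our purpose is to solve \eqref{eom2} completely, without assuming any symmetry or any form of the
metrics. The result is the following.

\medskip\noindent
{\it Near each point of an open dense set, a smooth nondegenerate solution with constant
eigenvalues $\gamma,\gamma,\gamma\lambda^2$ is one of
\begin{itemize}
\item[(i)] the waves \eqref{wave}, \eqref{waveeq} on AdS, dS or flat space, with $\lambda=1$ and $\Lambda=\tL$;
\item[(ii)] the waves \eqref{wwave}, \eqref{wwaveeq} on a spacelike warped or product space, subject to \eqref{wvac};
\item[(iii)] the timelike warped or product spaces \eqref{timelike}, subject to \eqref{wvac};
\item[(iv)] the homogeneous spaces \eqref{bianchi}, subject to \eqref{bvac}.
\end{itemize}
Conversely, each of these solves the equations of motion.}
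\medskip

Section 2 treats $\lambda=1$ and derives the logarithmic solutions. Section 3 treats
$\lambda\neq1$, which completes the proof, and answers the question of \cite{AAN} on warped AdS.
Section 4 constructs black holes from the waves, and section 5 discusses what remains open.

\section{(A)dS wave solutions}

\subsection*{Null frames}

Write $g=2kl+m^2$ in terms of one-forms $k,l,m$, and let $\partial_k,\partial_l,\partial_m$ be the dual
vector fields. Subscripts $k,l,m$ denote frame components and subscripts $u,v,x$ denote
partial derivatives. The connection is
\begin{equation}\label{conn}
\begin{gathered}
\nabla k=\omega\otimes k+\alpha_1\otimes m,\qquad \nabla l=-\omega\otimes l+\alpha_2\otimes m,\\
\nabla m=-\alpha_1\otimes l-\alpha_2\otimes k,\\
\alpha_1=(\theta+\tau)k+\kappa_1l+\rho_1m,\qquad \alpha_2=\kappa_2k+(\theta-\tau)l+\rho_2m .
\end{gathered}
\end{equation}
Its coefficients are read off from
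\begin{equation}\label{struct}
\begin{aligned}
dk&=-\omega_l\,k\wedge l+\kappa_1\,l\wedge m+(\omega_m-\theta-\tau)\,m\wedge k,\\
dl&=-\omega_k\,k\wedge l+(\omega_m+\theta-\tau)\,l\wedge m-\kappa_2\,m\wedge k,\\
dm&=-2\tau\,k\wedge l+\rho_1\,l\wedge m-\rho_2\,m\wedge k .
\end{aligned}
\end{equation}
In three dimensions the Einstein tensor determines the curvature forms:
\begin{align}
d\omega+\alpha_1\wedge\alpha_2&=G_{mm}\,k\wedge l+G_{lm}\,l\wedge m+G_{km}\,m\wedge k,\label{c0}\\
d\alpha_1-\omega\wedge\alpha_1&=-G_{lm}\,k\wedge l-G_{ll}\,l\wedge m-G_{kl}\,m\wedge k,\label{c1}\\
d\alpha_2+\omega\wedge\alpha_2&=G_{km}\,k\wedge l+G_{kl}\,l\wedge m+G_{kk}\,m\wedge k .\label{c2}
\end{align}

The null direction $k$ is geodesic exactly when $\kappa_1=0$, that is, when $k\wedge dk=0$. In that
case we can rescale $k$ to $du$ and use an affine parameter $v$ on the rays, so that
\begin{equation}\label{RT}
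ds^2=2\,du\,dv+F\,du^2+P^2(dx+W du)^2 .
\end{equation}
Take $l=dv+\frac12Fdu$ and $m=P(dx+Wdu)$. Then \eqref{struct} gives
\begin{equation}
\begin{gathered}
\theta=0,\qquad \rho\equiv\rho_1=P_v/P,\qquad \tau=\tfrac12PW_v,\qquad \omega=\tfrac12F_v\,k+\tau m,\\
\kappa_2=-F_x/2P,\qquad \rho_2=\partial_k\ln P-W_x ,
\end{gathered}
\end{equation}
with $\partial_k=\partial_u-W\partial_x-\frac12F\partial_v$. From \eqref{c1} we get
\begin{equation}\label{GRT}
\begin{gathered}
G_{ll}=-\rho_v-\rho^2,\qquad G_{lm}=\tau_v+2\rho\tau,\\
G_{kl}=\tau^2+\frac{\partial_kP_v-\tau_x}{P}-\rho\,W_x-\tfrac12\rho F_v .
\end{gathered}
\end{equation}
For $P=1$, equation \eqref{c0} gives
\begin{equation}\label{Gmm}
G_{mm}=-\tfrac12F_{vv}-3\tau^2 .
\end{equation}
If in addition $\tau$ is constant, \eqref{c2} gives
\begin{equation}\label{Gkk}
\begin{gathered}
G_{km}=\tfrac12F_{vx}+2\tau W_x,\\
G_{kk}=-\tfrac12F_{xx}-\tau F_x+W_{ux}-(WW_x)_x+\tfrac12F_vW_x .
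\end{gathered}
\end{equation}
Whenever we distinguish cases by the vanishing of a function, we work where it vanishes either
identically or nowhere. This is the origin of the open dense set in the result.

\subsection*{The rays do not expand}

Let $\lambda=1$. If $N=0$, then $g=\tg$ has constant curvature $\Lambda=\tL$. This is the (A)dS or
flat vacuum. Otherwise the canonical form of a symmetric nilpotent tensor provides a null
direction $k$ such that
\begin{equation}
h\equiv\tg-g=2\phi\,km+(\phi^2+2\eta)k^2 ,
\end{equation}
and $N$ has rank two exactly when $\phi\neq0$. By \eqref{eom2},
\begin{equation}\label{EE}
G+\Lambda g=p\,h+q\,\phi^2k^2,\qquad \tilde G+\tL\tg=-\frac1s\left[p\,h+(p+q)\phi^2k^2\right],
\end{equation}
where each tensor has been lowered with its own metric.

The first tensor in \eqref{EE} is divergence free. By \eqref{conn}, the $l$ component of its
divergence is $-p\phi\kappa_1$. If $\phi=0$, the $m$ component is $2p\eta\kappa_1$. Thus
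$\kappa_1=0$ in both cases, and $g$ has the form \eqref{RT}. So does $\tg$, with the same $P$ and with
$\tilde W=W+\phi/P$, $\tilde F=F+2\eta$. Both metrics have $G_{ll}=G_{lm}=0$. In particular
$\rho_v=-\rho^2$ and $P_{vv}=0$.

Suppose $\phi\neq0$. The $m$ component of the divergence gives $\phi_v=-2\rho\phi$. Hence
\[
\tilde\tau-\tau=\tfrac12(\phi_v-\rho\phi)=-\tfrac32\rho\phi,\qquad
0=\tilde G_{lm}-G_{lm}=-\tfrac32\rho_v\phi=\tfrac32\rho^2\phi .
\]
Suppose instead $\phi=0$ and $\eta\neq0$. The $k$ component of the divergence gives $\eta_v=-\rho\eta$.
Since $P_{vv}=0$, only the last term of $G_{kl}$ in \eqref{GRT} depends on $F$. Hence
\[
\tL-\Lambda=G_{kl}-\tilde G_{kl}=\rho\,\eta_v=-\rho^2\eta .
\]
The left side is constant, so the $v$ derivative gives $3\rho^3\eta=0$.

In both cases $\rho=0$, so the two metrics are Kundt with the same congruence. A redefinition
of $x$ now sets $P=1$. We have $\tilde\tau=\tau$ and $\tau_v=0$, and the $kl$ and $mm$ equations read
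\begin{equation}\label{ric}
\Lambda=\tau_x-\tau^2=\tL,\qquad \tfrac12F_{vv}=\tfrac12\tilde F_{vv}=\Lambda-3\tau^2 .
\end{equation}
The first equation is autonomous, so a shift $x\to x+x_0(u)$ makes $\tau$ independent of $u$.
From now on a prime denotes $\partial_x$ and a dot denotes $\partial_u$. Writing $\tau=-a'/a$, we have
\begin{equation}\label{aeq}
a''=-\Lambda a,\qquad \epsilon\equiv a'^2+\Lambda a^2=\text{constant}.
\end{equation}
After the substitution $v\to a^2v$, each of the two metrics takes the form
\begin{equation}\label{kundt}
ds^2=dx^2+a^2\left[2\,du\,(dv+A\,dx)+(\epsilon v^2+2Bv+C)\,du^2\right],
\end{equation}
with its own functions $A,B,C$ of $u$ and $x$.

\subsection*{(A)dS waves}

For $A=0$ the surfaces of constant $x$ in \eqref{kundt} have Gauss curvature $\epsilon/a^2$ and
shape operator $(a'/a)\,1+(B'v+\frac12C')\,\partial_v\otimes du$. The Gauss--Codazzi equations give
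\[
G+\Lambda g=2B'\,du\,dx-\left[v(a^2B')'+\tfrac12(a^2C')'\right]du^2 .
\]
For general $A$, use $v+\xi$ as a coordinate, with $\xi'=A$. This removes $A$ and replaces $B$ by
$B-\epsilon\xi$ and $C$ by $C+\epsilon\xi^2-2B\xi-2\dot\xi$. With $Q=B'-\epsilon A$ we obtain
\begin{equation}\label{Ekundt}
G+\Lambda g=2Q\,du\,dx-\Big[v(a^2Q)'+\tfrac12\big(a^2(C'-2AB-2\dot A)\big)'-a^2AQ\Big]du^2 .
\end{equation}

The same shift of $v$ removes $A$ from $g$, though in general not from $\tg$ at the same time.
We may therefore write
\begin{equation}\label{wave}
\begin{aligned}
ds_g^2&=dx^2+a^2\left[2\,du\,dv+(\epsilon v^2+2Bv+C)\,du^2\right],\\
\gamma^{-1}ds_f^2&=ds_g^2+\frac{2\psi}{a}\,du\,dx+a^2(2Dv+\chi)\,du^2 .
\end{aligned}
\end{equation}
Thus $\tg$ has $\tilde A=\psi/a^3$, $\tilde B=B+D$, $\tilde C=C+\chi$, and $\phi=\psi/a$.

Insert \eqref{Ekundt} in \eqref{EE}. The $du\,dx$ terms give
\begin{equation}\label{step1}
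B'=\frac{p\,\psi}{a},\qquad B'+D'-\frac{\epsilon\psi}{a^3}=-\frac{p\,\psi}{s\,a}.
\end{equation}
The $v\,du^2$ terms give the same condition for both metrics, $D=-(a\psi)'/2a^2$. By \eqref{aeq} this
implies $D'-\epsilon\psi/a^3=-(\psi''+\Lambda\psi)/2a$, so the difference of the two equations
\eqref{step1} is an equation for $\psi$ with constant coefficients. The remaining $du^2$ terms give
\[
(a^2C')'=-2pa^2\chi-\frac{2q\psi^2}{a^2}
=-s\Big(a^2\big(\tilde C'-2\tilde A\tilde B-2\partial_u\tilde A\big)\Big)' .
\]
There are no other components. Define
\begin{equation}
M^2=2p\left(1+\frac1s\right),\qquad \mu^2=M^2-\Lambda .
\end{equation}
The field equations are then equivalent to
\begin{equation}\label{waveeq}
\begin{gathered}
\psi''=\mu^2\psi,\qquad B'=\frac{p\,\psi}{a},\qquad D=-\frac{(a\psi)'}{2a^2},\\
(a\chi)''-\mu^2a\chi=\frac2a\left(\frac{\dot\psi+(B+D)\psi}{a}\right)'
+2q\left(1+\frac1s\right)\frac{\psi^2}{a^3},\\
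(a^2C')'=-2p\,a^2\chi-\frac{2q\,\psi^2}{a^2}.
\end{gathered}
\end{equation}
This proves the result for $\lambda=1$.

The system \eqref{waveeq} is triangular. The function $\psi$ is a combination of $e^{\pm\mu x}$
(of $1$ and $x$ if $\mu=0$), and $B$, $\chi$, $C$ follow in turn by quadratures. All integration
constants are arbitrary functions of $u$. Up to shifts, reflections and scalings, $a$ is
$e^x$, $\cosh x$ or $\sinh x$ for $\Lambda=-1$, it is $1$ or $x$ for $\Lambda=0$, and it is $\cos x$
for $\Lambda=1$.

For $\psi=0$ the equations are linear and give all the type N waves. For $\psi\neq0$ the
tensor $f-\gamma g$ has rank two, so no change of coordinates makes the pair Kerr--Schild. These type III
waves carry two further free functions of $u$. They act as their own source and depend on the coupling $q$,
which does not enter the Kerr--Schild waves.

\subsection*{Log solutions}

Take $\Lambda=-1$ and $a=e^x=1/y$, so that the background is $(dy^2+2\,du\,dv)/y^2$. On powers of $y$
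we have $\partial_x=-y\partial_y$ and $a^{-2}\big(a^2(y^\alpha)'\big)'=\alpha(\alpha-2)y^\alpha$.
Let $\mu$ be either root of $\mu^2=1+M^2\geq0$, with $\mu\neq-1,-2,-3$. For any functions $J(u)$ and $Z(u)$,
equations \eqref{waveeq} are solved by
\begin{equation}\label{poinc}
\begin{aligned}
\psi&=Jy^{\mu},\qquad B=-\frac{p\,J}{1+\mu}\,y^{1+\mu},\qquad D=\frac{\mu-1}{2}\,Jy^{1+\mu},\\
\chi&=(1+s)Zy^{1+\mu}-\tfrac12\dot Jy^{3+\mu}+c_0J^2y^{4+2\mu},\\
C&=-sZy^{1+\mu}+\frac{p\,\dot J\,y^{3+\mu}}{(1+\mu)(3+\mu)}-\frac{(pc_0+q)J^2y^{4+2\mu}}{2(1+\mu)(2+\mu)},
\end{aligned}
\end{equation}
where
\[
c_0=\frac{2\,[\,q(1+s)-2p\,]}{3s(1+\mu)(3+\mu)} .
\]
In the model \eqref{ISSpot} with $\gamma=\ell=1$ and $\Lambda_0^g=\Lambda_0^f=-2$, one has $s=\sigma$,
$p=q=2\nu$ and $\mu^2=1+4\nu(1+1/\sigma)$. Setting $J=0$ then gives the massive AdS waves of \cite{AAN}.

In the general solution with $a=e^x$, the homogeneous exponents of $y$ are $1\pm\mu$ for $\chi$ and
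$0,2$ for $C$. The sources built from $\psi$ have exponents $3\pm\mu$, $4\pm2\mu$ and $4$.
Comparing these lists shows that logarithms can occur only for
\begin{equation}
\mu^2=0,\ 1,\ 4,\ 9,\qquad\text{that is}\qquad M^2=-1,\ 0,\ 3,\ 8 .
\end{equation}
The first value is the critical point of \cite{AAN} and the second is that of \cite{BGMR}. The
other two require $\psi\neq0$.

At $\mu=-2$ the last term of $C$ in \eqref{poinc} is replaced by
\begin{equation}
(pc_0+q)J^2\ln y=\frac{4p^2}{3s}\,J^2\ln y .
\end{equation}
This term is quadratic in the amplitude. Its coefficient does not depend on $q$, so no choice of
potential removes it. At $\mu=-3$, with $c_1=[2p-q(1+s)]/3s$, the last two lines of \eqref{poinc} become
\begin{equation}
\begin{aligned}
\chi&=\frac{(1+s)Z}{y^2}-\tfrac12\dot J+c_1J^2\,\frac{\ln y}{y^2},\\
C&=-\frac{sZ}{y^2}-\frac p2\,\dot J\ln y-\frac{J^2}{16y^2}\left(4pc_1\ln y+3pc_1+4q\right).
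\end{aligned}
\end{equation}
In the model of \cite{AAN} these points are $\nu=3\sigma/[4(1+\sigma)]$ and $\nu=2\sigma/(1+\sigma)$.
Both lie on the branch which grows towards the boundary. They are resonances between the wave and
the terms it sources, and do not signal a degeneracy of the mass spectrum.

\section{Warped solutions}

Now let $\lambda\neq1$. The eigenvector of the simple eigenvalue is not null. If it is spacelike,
we take $m$ to be the corresponding unit one-form and choose $k$ so that
\begin{equation}\label{tgD}
\tg=2k(l+\eta k)+\lambda^2m^2 .
\end{equation}
If it is timelike, its orthogonal plane is spacelike and $N=0$. We then take $m$ to be $i$ times the
unit one-form and $l=\bar k$. Equations \eqref{conn}--\eqref{c2} hold for this complex frame too,
with $\eta=0$, $\tau$ real and $\kappa_2=-\bar\kappa_1$.

For $\tg$ we use the frame $(k,\,l+\eta k,\,\lambda m)$. By \eqref{eom2} the nonzero components of the
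Einstein tensors are
\begin{equation}\label{GD}
\begin{aligned}
G_{kl}&=-\Lambda,& G_{mm}&=b-\Lambda,& G_{kk}&=2p\eta,\\
\tilde G_{kl}&=-\tL,& \tilde G_{mm}&=-b/s-\tL,& \tilde G_{kk}&=-2p\eta/s .
\end{aligned}
\end{equation}
A boost makes $\eta$ constant. The Bianchi identity for $g$ then reads
\[
b\,(-2\theta m-\rho_1l-\rho_2k)+2p\eta\left[(2\omega_l+\rho_1)k+\kappa_1m\right]=0,
\]
so that
\begin{equation}\label{bian}
\rho_1=0,\qquad b\,\theta=p\eta\kappa_1,\qquad b\rho_2=4p\eta\,\omega_l .
\end{equation}
The three components of \eqref{c1} become
\begin{align}
\partial_m\kappa_1&=2\kappa_1(\omega_m+\theta),\label{e1}\\
\partial_k\kappa_1&=2\kappa_1\omega_k+\partial_l(\theta+\tau),\label{e2}\\
\Lambda&=\partial_m(\theta+\tau)-(\theta+\tau)^2-\kappa_1\kappa_2 .\label{e3}
\end{align}
The same equations hold for $\tg$. Its frame derivatives are $\partial_k-\eta\partial_l$, $\partial_l$
and $\partial_m/\lambda$, and \eqref{struct} gives
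\begin{equation}
\begin{gathered}
\tilde\rho_1=0,\qquad \tilde\kappa_1=\kappa_1/\lambda,\qquad \tilde\theta=\theta/\lambda,\qquad \tilde\tau=\lambda\tau,\\
\tilde\omega_k=\omega_k+\eta\omega_l,\qquad \lambda\tilde\omega_m=\omega_m+(\lambda^2-1)\tau+\eta\kappa_1 .
\end{gathered}
\end{equation}
Subtracting the two versions of \eqref{e1}, and the two versions of \eqref{e2}, we find
\begin{equation}\label{diff}
\kappa_1\left[(\lambda^2-1)\tau+\eta\kappa_1\right]=0,\qquad
\partial_l\left[(\lambda^2-1)\tau+\eta\kappa_1\right]+2\eta\kappa_1\omega_l=0 .
\end{equation}

\subsection*{Type II solutions are Kundt}

Let $\eta\neq0$, and suppose that $\kappa_1\neq0$. By \eqref{bian} and \eqref{diff}, $\theta$ and $\tau$
are nonzero constant multiples of $\kappa_1$, and $\omega_l=\rho_2=0$. Thus $dm=-2\tau\,k\wedge l$.
Since
\begin{equation}\label{dkl}
d(k\wedge l)=-2\theta\,k\wedge l\wedge m,
\end{equation}
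the identity $d^2m=0$ gives $\partial_m\tau=2\theta\tau$. The same equation then holds for $\kappa_1$
and $\theta$, so \eqref{e1} gives $\omega_m=0$. The $l\wedge m$ component of \eqref{c0} is now
$\omega_k\kappa_1=0$. Hence $\omega=0$.

Equation \eqref{e3} and the $k\wedge l$ component of \eqref{c0} reduce to
\[
\Lambda=\theta^2-\tau^2-\kappa_1\kappa_2=b-\Lambda ,
\]
so $\Lambda=b/2\neq0$. Write $\theta\pm\tau=c_\pm\kappa_1$ with constant $c_\pm$. Then
$\kappa_2=c_+c_-\kappa_1-\Lambda/\kappa_1$. Equation \eqref{e2} and the $k\wedge l$ component of
\eqref{c2} are
\[
\partial_k\kappa_1=c_+\partial_l\kappa_1,\qquad \partial_l\kappa_2=c_-\partial_k\kappa_1 .
\]
Together they give $\Lambda\,\partial_l\kappa_1=0$, and so $\partial_l\kappa_1=\partial_k\kappa_1=0$.
Therefore $d\kappa_1=2\theta\kappa_1m$ with $\theta\kappa_1\neq0$. This implies $m\wedge dm=0$, that is
$\tau=0$, which is a contradiction.

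We conclude that every type II solution has $\kappa_1=\rho_1=\theta=0$.

\subsection*{Type D solutions}

Let $\eta=0$. Then $\rho_1=\rho_2=\theta=0$ and $\tilde\kappa_2=\kappa_2/\lambda$. The equations are now
symmetric under $k\leftrightarrow l$, which exchanges $\kappa_1$ with $\kappa_2$ and reverses the signs of
$\omega$ and $\tau$. Using \eqref{diff}, \eqref{e3} and their mirror images, we get
\[
\tau\kappa_1=\tau\kappa_2=0,\qquad \Lambda=-\tau^2-\kappa_1\kappa_2,\qquad
\tL=-\lambda^2\tau^2-\kappa_1\kappa_2/\lambda^2 .
\]
Since $\lambda^4\neq1$, both $\tau$ and $\kappa_1\kappa_2$ are constant. There are three cases.

First let $\kappa_1\kappa_2\neq0$. Then $\tau=0$, and a boost or rotation makes $\kappa_1$ and $\kappa_2$
constant. Equations \eqref{e1}, \eqref{e2} and the mirror image of \eqref{e2} give $\omega=0$. Thus
$dk=\kappa_1l\wedge m$, $dl=\kappa_2k\wedge m$ and $dm=0$. Constant structure functions determine a
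frame locally. With $c=|\Lambda|^{1/2}$ the possible metrics are
\begin{equation}\label{bianchi}
ds_g^2=\begin{cases}
dx^2+e^{2cx}dz_1^2-e^{-2cx}dz_2^2, &\Lambda<0,\\
dx^2+\cos(2cx)(dz_1^2-dz_2^2)+2\sin(2cx)\,dz_1dz_2, &\Lambda>0,\\
-dx^2+e^{2cx}dz_1^2+e^{-2cx}dz_2^2, &\Lambda>0,
\end{cases}
\end{equation}
and $\tg$ is obtained by replacing $dx^2$ with $\lambda^2dx^2$. From \eqref{c0}, $G_{mm}=\Lambda$ and
$\tilde G_{mm}=\tL$. So \eqref{GD} holds exactly when
\begin{equation}\label{bvac}
b=2\Lambda=2\lambda^2\tL,\qquad s=-\lambda^2 .
\end{equation}

Next let $\kappa_1\kappa_2=0$ with a timelike eigenvector. Then $\kappa_1=\kappa_2=0$, and \eqref{conn} shows
that the unit eigenvector is Killing, with constant twist. The space of its orbits has connection
$\omega-\tau m$. By \eqref{c0} it has Gauss curvature $K=-G_{mm}-3\tau^2$, which is constant. Hence
\begin{equation}\label{timelike}
ds_g^2=d\Sigma_K^2-(dt+\mathcal A)^2,\qquad \gamma^{-1}ds_f^2=d\Sigma_K^2-\lambda^2(dt+\mathcal A)^2,
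\end{equation}
where $d\Sigma_K^2$ is a Riemannian surface of curvature $K$ and $d\mathcal A$ is $2\tau$ times its
area form. Equations \eqref{GD} hold exactly when
\begin{equation}\label{wvac}
\Lambda=-\tau^2,\qquad \tL=-\lambda^2\tau^2,\qquad b=-(K+4\tau^2)=s(K+4\lambda^2\tau^2).
\end{equation}

Finally let $\kappa_1\kappa_2=0$ with a spacelike eigenvector. After exchanging $k$ and $l$ if necessary,
we have $\kappa_1=\rho_1=\theta=0$, just as for type II. We treat these two cases together.

\subsection*{Warped waves}

Let $\kappa_1=\rho_1=\theta=0$. We boost to $k=du$ and no longer require $\eta$ to be constant. By
\eqref{struct} and \eqref{dkl}, the forms $k\wedge l$ and $k\wedge m$ are closed, so they equal
$du\wedge dv$ and $du\wedge dx$ for some functions $v,x$. Thus $g$ has the form \eqref{RT} with $P=1$.
By \eqref{tgD} so does $\tg$, with $x$, $W$, $F$ replaced by $\lambda x$, $\lambda W$, $\tilde F=F+2\eta$.

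The $kl$ equations are $\Lambda=\tau_x-\tau^2$ and $\tL=\tau_x-\lambda^2\tau^2$. So $\tau$ is constant,
$W=2\tau v+w(u,x)$, and the first two conditions in \eqref{wvac} hold. By \eqref{Gmm}, the $mm$ equations make
$F$ and $\tilde F$ quadratic in $v$, with leading coefficients $K=-b-4\tau^2$ and
$\tilde K=b/s-4\lambda^2\tau^2$. By \eqref{Gkk}, $G_{kk}=p(\tilde F-F)$ is at most linear in $v$.
Hence $\tilde K=K$, which is the rest of \eqref{wvac}. The metrics are
\begin{equation}\label{wwave}
\begin{aligned}
ds_g^2&=2\,du\,dv+(Kv^2+2Bv+C)\,du^2+\big[dx+(2\tau v+w)du\big]^2,\\
\gamma^{-1}ds_f^2&=2\,du\,dv+(Kv^2+2\tilde Bv+\tilde C)\,du^2+\lambda^2\big[dx+(2\tau v+w)du\big]^2 .
\end{aligned}
\end{equation}

The $km$ equations give $B'=-2\tau w'$ and $\tilde B'=-2\lambda^2\tau w'$. The coefficients of $v$ in
$G_{kk}$ and $\tilde G_{kk}$ are then $(K+4\tau^2)w'$ and $(K+4\lambda^2\tau^2)w'$. By \eqref{wvac} both
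lead to the same condition, $-bw'=2p(\tilde B-B)$. Adding the $v$ independent parts of the $kk$
equations, we obtain the complete system
\begin{equation}\label{wwaveeq}
\begin{gathered}
w'=J(u)\,e^{4p(\lambda^2-1)\tau x/b},\qquad B'=-2\tau w',\qquad \tilde B=B-\frac{b}{2p}\,w',\\
\tfrac12C''+\tau C'+p(\tilde C-C)=\dot w'-(ww')'+Bw',\\
\frac{\tilde C''}{2\lambda^2}+\tau\tilde C'-\frac ps(\tilde C-C)=\dot w'-(ww')'+\tilde Bw' .
\end{gathered}
\end{equation}
The last two equations are linear in $C,\tilde C$ with constant coefficients, and their sources are
exponentials or polynomials in $x$. The general solution is therefore elementary in $x$. The homogeneous
solutions $e^{\zeta x}$ have $\zeta=0$ or
\begin{equation}
\zeta(\zeta+2\tau)(\zeta+2\lambda^2\tau)=2p\,(\zeta+2\lambda^2\tau)+\frac{2p\lambda^2}{s}(\zeta+2\tau).
\end{equation}
In each case we have imposed every component of \eqref{eom2}. This completes the proof of the result
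stated in the introduction, together with its converse.

\subsection*{Warped AdS vacua of the $f$-$g$ model}

The four conditions \eqref{wvac} involve four unknowns, $\gamma$, $\lambda$, $\tau^2$ and $K$. For $K<0$
and $\tau\neq0$, the metrics \eqref{timelike} are timelike warped $AdS_3$, and the metrics \eqref{wwave} with
vanishing profiles are spacelike warped $AdS_3$.

For the potential \eqref{ISSpot} we have $b=2\hat\nu\gamma(\lambda^2-1)(2-\gamma)$. When $s\neq-1$,
the last two conditions in \eqref{wvac} give
\begin{equation}
\tau^2=\frac{1+s}{2s}\,\hat\nu\,\gamma(2-\gamma),\qquad K=-4\tau^2\,\frac{1+s\lambda^2}{1+s}.
\end{equation}
The first two give
\begin{equation}
\begin{aligned}
\tfrac12\Lambda_0^g&=-\tau^2+\hat\nu\left[(n-\tfrac12)U+2\gamma(2-\gamma-\gamma\lambda^2)\right],\\
\tfrac12\gamma\Lambda_0^f&=-\lambda^2\tau^2-\frac{\hat\nu}{s}\left[nU+2\gamma(2-\gamma-\gamma\lambda^2)\right],
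\end{aligned}
\end{equation}
where $U=-2(\gamma-1)(\gamma+2\gamma\lambda^2-3)$. So any $\sigma,\nu>0$, $0<\gamma<2$ and $\lambda\neq1$ give
warped AdS vacua of the model with these bare cosmological constants.

Such vacua also occur for $\Lambda_0^g=\Lambda_0^f=-2/\ell^2$, where they coexist with the AdS vacuum
$f=g$ and its waves. An example is
\begin{equation}
\begin{gathered}
n=\frac12,\qquad \sigma=\frac{8}{3\sqrt3},\qquad \nu=\frac{1024}{297\sqrt3},\\
\gamma=\frac32,\qquad \lambda^2=\frac{9}{32},\qquad \tau^2=\frac{16}{11\ell^2},\qquad K=-\frac{41}{11\ell^2},
\end{gathered}
\end{equation}
for which $s=1$, $\hat\nu=64/(33\ell^2)$ and $U=21/32$. This answers the question raised in \cite{AAN}.

\section{Black hole solutions}

A wave which is invariant under the BTZ identification descends to a deformation of the black hole.
Time dependent black holes of type N were obtained from chiral deformations of BTZ in TMG and NMG by Sachs
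and by Flory and Sachs \cite{Sachs,FS}. We apply this idea to the type III waves \eqref{poinc}. We take
$\Lambda=-1$ and $\mu>1$, so that $M^2>0$. This includes the case $s,p>0$, in which both kinetic terms have
the standard sign.

Choose $r_+>|r_-|$, put $\Delta_\pm=r_+\pm r_-$, and cover the region $u>0$ by
\begin{equation}
u=e^{\Delta_-(\varphi+t)},\qquad v=\tfrac12(1-z^2)\,e^{\Delta_+(\varphi-t)},\qquad y=z\,e^{r_+\varphi-r_-t}.
\end{equation}
The background metric becomes
\begin{equation}\label{btz}
ds_0^2=\Big(\frac{dz}{z}+r_-d\varphi-r_+dt\Big)^2+\frac{r_+^2-r_-^2}{z^2}\,(d\varphi^2-dt^2).
\end{equation}
With $\varphi\sim\varphi+2\pi$ this is the rotating BTZ black hole, with radius
$r^2=r_-^2+(r_+^2-r_-^2)/z^2$. The boundary is at $z=0$, and the coordinates are regular at the future
horizon $z=1$. Since $|dz|^2=z^2(1-z^2)$, the circles of constant $t$ and $z$ with $z>1$ are trapped.

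Let $\mathcal Z$ and $\mathcal J$ be arbitrary smooth functions of period $2\pi$. In \eqref{poinc} take
\[
Z=u^{-2-(\mu-1)r_+/\Delta_-}\,\mathcal Z(\varphi+t),\qquad
J=u^{-1-(\mu+1)r_+/\Delta_-}\,\mathcal J(\varphi+t).
\]
Then the three functions
\begin{equation}
\begin{aligned}
H_0&\equiv Zu^2y^{\mu-1}=\mathcal Z(\varphi+t)\,z^{\mu-1}e^{-(\mu-1)\Delta_+t},\\
H_1&\equiv Ju\,y^{\mu+1}=\mathcal J(\varphi+t)\,z^{\mu+1}e^{-(\mu+1)\Delta_+t},\\
\hat H_1&\equiv \dot Ju^2y^{\mu+1}=\Delta_-^{-1}\big[\partial_\varphi-\Delta_--(\mu+1)r_+\big]H_1
\end{aligned}
\end{equation}
are periodic in $\varphi$. Using $2uv/y^2=z^{-2}-1$ and $du/u=\Delta_-(d\varphi+dt)$, the solution
\eqref{wave} takes the form
\begin{equation}\label{bh}
\begin{aligned}
ds_g^2={}&ds_0^2+\Delta_-^2\,\mathcal H_g\,(d\varphi+dt)^2,\\
\gamma^{-1}ds_f^2={}&ds_g^2+\Delta_-^2\,\mathcal H_f\,(d\varphi+dt)^2\\
&-2\Delta_-H_1\,(d\varphi+dt)\Big(\frac{dz}{z}+r_+d\varphi-r_-dt\Big),
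\end{aligned}
\end{equation}
where
\begin{equation}
\begin{aligned}
\mathcal H_g&=-sH_0-\frac{p\,(z^{-2}-1)}{1+\mu}H_1+\frac{p\,\hat H_1}{(1+\mu)(3+\mu)}
-\frac{(pc_0+q)H_1^2}{2(1+\mu)(2+\mu)},\\
\mathcal H_f&=(1+s)H_0+\tfrac12(\mu-1)(z^{-2}-1)H_1-\tfrac12\hat H_1+c_0H_1^2 .
\end{aligned}
\end{equation}

This is an exact solution with two parameters $r_\pm$ and two free periodic functions. Both metrics are
smooth and Lorentzian for all $z>0$, because the profiles do not change the determinants. In the Poincar\'e
chart they differ from AdS by $O(y^{\mu-1})$ in the $uu$ component and by $O(y^\mu)$ in the $uy$ component.
They therefore satisfy the Brown--Henneaux conditions \cite{BH}, which allow $O(1)$ and $O(y)$ respectively.
As $t\to\infty$, $g$ and $f/\gamma$ converge to \eqref{btz} with all derivatives, uniformly on compact
ranges of $z$. Being trapped is an open condition, so each circle with $z>1$ is trapped in both metrics at
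late times.

For a Fourier component $e^{ij\varphi}$, the frequencies of $H_0$ and $H_1$ are
\begin{equation}
-j-i(\mu-1)\Delta_+\qquad\text{and}\qquad -j-i(\mu+1)\Delta_+ .
\end{equation}
The right-moving quasinormal frequencies of BTZ are $-j-2i\Delta_+(h_R+n_R)$ with $n_R=0,1,\dots$
\cite{BSS}, and one helicity of the massive graviton has $h_R=(\mu-1)/2$ \cite{BGMR}. Thus $H_0$ is the
fundamental mode of this tower and $H_1$ is its first overtone. The solution \eqref{bh} completes any
smooth superposition of the two, over all angular momenta, to an exact solution. The expansion in the
amplitude stops at second order.

\section{Discussions}

We have determined all nondegenerate solutions of three dimensional bigravity in which $g^{-1}f$ has
constant positive eigenvalues and two of them coincide. The potential is arbitrary and enters only through
the constants \eqref{const}, so the same formulas cover the $f$-$g$ model and ZDG. The Kundt property of the
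waves was derived rather than assumed. It follows from the Bianchi identity and from comparing the same
curvature components of the two metrics. The AdS waves of \cite{AAN,BGMR} form the subcase $a=e^x$,
$\psi=0$ of the first family. To our knowledge the waves of types III and II, the logarithmic solutions at
$M^2=3$ and $8$, and the black holes \eqref{bh} are new in bigravity.

Three classes are not covered: solutions with three distinct eigenvalues, such as the generic Lifshitz spaces
of \cite{Goya}; solutions with varying eigenvalues; and degenerate solutions. The static black hole of
\cite{AAN} with $g_{tr}\neq0$ is degenerate, since it has $f_{\varphi\varphi}=2g_{\varphi\varphi}$. Our
classification is also local. In particular the deformation in \eqref{bh} grows towards the past, as any
quasinormal mode does, and we have not determined its causal structure at early times.

The first overtone of BTZ requires type III, where the profile is linear in $v$. Our result shows that
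within the first family no higher power of $v$ can occur in $f-\gamma g$. It remains open whether the higher
overtones have closed form completions with varying eigenvalues. It would also be useful to extend
\eqref{waveeq} to the theories with many metrics of \cite{ABRQ,Flinckman}.

\end{document}
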